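\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\it Step~#1.}\ \emph{#2}\par\noindent}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The optimal cylindrical estimate for the Cheeger constant]{The optimal cylindrical estimate for the Cheeger constant and minimizers of the Cheeger ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 49Q10. Secondary: 49R05, 35P15}
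\keywords{Cheeger constant, cylinders, sharp inequalities, shape optimization, non-existence}

\begin{document}

\begin{abstract}
We find the best constant $c$, depending on the measure and on the Cheeger constant of $\Omega\subseteq\R^N$, $N\ge2$, such that $h(\Omega\times(0,L))\ge h(\Omega)+c/L$. The estimate holds for all $L>0$ and all open sets of finite measure. We then show that, for $N\ge2$ and $1<p<\infty$, the ratio $\lambda_p^{1/p}/h$ has no minimizer among bounded open sets, nor among open sets of finite measure. This answers a question left open by Pratelli and Saracco. Finally, we extend their existence theorem in the convex class to $\lambda_p^{1/p}/\lambda_q^{1/q}$, for $q\le2\le p$ and in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Given a nonempty open set $\Omega\subseteq\R^N$, its Cheeger constant is
\[
h(\Omega):=\inf\left\{\,\frac{P(E)}{|E|}\,:\,E\subseteq\Omega,\ 0<|E|<\infty\,\right\},
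\]
and, for $1\le p<\infty$, its first Dirichlet eigenvalue for the $p$-Laplacian is
\[
\lambda_p(\Omega):=\inf\left\{\,\int|\nabla\varphi|^p\de x\,:\,\varphi\in C^\infty_c(\Omega),\ \|\varphi\|_p=1\,\right\}.
\]
One has $h\le\lambda_1$, with equality on bounded Lipschitz sets. The inequality of Cheeger~\cite{Che70} and its extension by Lindqvist~\cite{Lin93} read
\begin{equation}\label{eq:ratios}
F_p[\Omega]:=\frac{\lambda_p^{1/p}(\Omega)}{h(\Omega)}\ge\frac1p\,,\qquad
F_{p,q}[\Omega]:=\frac{\lambda_p^{1/p}(\Omega)}{\lambda_q^{1/q}(\Omega)}\ge\frac qp\,,\qquad 1\le q<p\,.
\end{equation}
The constants become sharp as $N\to\infty$, see~\cite{BBP23,Fto21}. In a fixed dimension, one would like to know whether these ratios have minimizers.

Among planar convex sets, Parini~\cite{Par17} proved that $F_2$ has one. Ftouhi~\cite{Fto21} for $F_2$, and Briani, Buttazzo and Prinari~\cite{BBP23} for $F_{p,q}$, showed that a convex minimizer exists in any dimension at which the infimum strictly drops. In the plane this was verified in~\cite{BBP23} for $q\le2\le p$, and for all exponents it follows from a recent inequality of Della Pietra~\cite{DP26}. Pratelli and Saracco~\cite{PS} settled the case $q=1$ in every dimension. Their key result concerns the cylinders $\Omega_L:=\Omega\times(0,L)$: if $\Omega$ is open and bounded, there is $c(\Omega)>0$ such that
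\begin{equation}\label{eq:PS}
h(\Omega)+\frac{c(\Omega)}L\le h(\Omega_L)\le h(\Omega)+\frac2L\qquad\text{for all }L\ge1\,.
\end{equation}
The constant $c(\Omega)$ involves a quantity whose positivity is obtained by compactness.

Without convexity much less is known, and the existence of minimizers of $F_p$ is recorded as open in~\cite{PS}. Bucur, Buttazzo and de Villeroch\'e~\cite{BBV25} later observed that a disjoint union of the terms of a minimizing sequence is a minimizer, and they solved a related problem inside a box. Such a union has infinite measure, so the question remained open for bounded sets.

Our first result is the optimal form of~\eqref{eq:PS}. Let $\omega_N$ be the measure of the unit ball of $\R^N$. For every open set of finite measure and every $L>0$, we prove in Theorem~\ref{thm:estimate} that
\begin{equation}\label{eq:main}
h(\Omega_L)\ge h(\Omega)+\frac{c_*(\Omega)}L\,,\qquad c_*(\Omega):=\frac{\omega_{N+1}}{|\Omega|}\left(\frac N{h(\Omega)}\right)^N.
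\end{equation}
For $N\ge2$, this constant cannot be improved for any admissible pair of values of $h(\Omega)$ and $|\Omega|$, see Theorem~\ref{thm:optimal}. In particular, $c(\Omega)$ cannot be chosen independently of $\Omega$.

Our second result, Theorem~\ref{thm:nonex}, answers the existence question in the negative: if $N\ge2$ and $1<p<\infty$, then \emph{no open set of finite measure minimizes $F_p$}. The proof attaches to a given set a comb of half-infinite cylinders. This does not decrease the Cheeger constant and, if the comb is suitably placed, it strictly decreases $\lambda_p$.

Third, for $q\le2\le p$ we prove in Theorem~\ref{thm:convex} that $F_{p,q}$ has a convex minimizer in every dimension, and that its infimum strictly decreases with $N$, both among convex sets and among open sets. To our knowledge, existence is new whenever $N\ge3$ and $q>1$. Along the way we show that the constants in~\eqref{eq:ratios} are not sharp for open sets in any fixed dimension; in low dimensions see~\cite{CP24}. The exponents that we do not cover are listed in Remark~\ref{rem:open}.

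Section~\ref{sec:est} contains the estimates for cylinders, and Section~\ref{sec:appl} the results on minimizers.

\section{Estimates}\label{sec:est}

We refer to~\cite{AFP00} for sets of finite perimeter and $BV$ functions. Points of $\R^{N+1}$ are written $(x,t)$, and $E_t:=\{x:(x,t)\in E\}$. We write $B_r(x)$ for open balls of $\R^N$, and $B_r:=B_r(0)$. Sobolev functions with zero boundary values are extended by zero.

\begin{thm}\label{thm:estimate}
Let $\Omega\subseteq\R^N$ be open and of finite measure, and let $c_*(\Omega)$ be as in~\eqref{eq:main}. Then, for every $L>0$,
\[
h(\Omega)+\frac{c_*(\Omega)}L\le h(\Omega_L)\le h(\Omega)+\frac2L\,.
\]
\end{thm}

As in~\cite{PS}, we work with horizontal sections. The difference is that we share the perimeter between its horizontal and its vertical part with a weight depending on the measure of the section. The weight is modelled on the ball, as in the classical isoperimetric inequalities for bodies of revolution, see~\cite{Sch39}.

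\begin{proof}
The upper bound follows as in~\cite{PS}, by testing with $F\times(0,L)$ for $F\subseteq\Omega$. For the lower bound, let $E\subseteq\Omega_L$ have finite perimeter and positive measure, and set $v(t):=|E_t|$.

\step{I}{Sharing the perimeter.}
Let $\nu=(\nu_x,\nu_t)$ be the normal to $\partial^*E$. The function $v$ belongs to $BV(\R)$ and, for every Borel set $I\subseteq\R$,
\[
|Dv|(I)\le\int_{\partial^*E\cap(\R^N\times I)}|\nu_t|\de\Hh^N,\qquad
\int_IP(E_t)\de t=\int_{\partial^*E\cap(\R^N\times I)}|\nu_x|\de\Hh^N.
\]
The first relation holds because $Dv$ is the projection of $D_t\chi_E$, and the second by the coarea formula and Vol'pert's theorem. Hence, for every Borel function $\theta:\R\to[0,1]$, the Cauchy--Schwarz inequality gives
\[
P(E)\ge\int\sqrt{1-\theta^2}\,P(E_t)\de t+\int\theta\de|Dv|\,.
\]
Let $g:[0,\infty)\to[0,1]$ be continuous, and let $G(s):=\int_0^sg$. We choose $\theta=1$ on a Lebesgue negligible Borel set carrying the singular part of $Dv$, and $\theta=g(v)$ elsewhere. By the chain rule~\cite[Theorem~3.96]{AFP00}, $|D(G\circ v)|\le\theta|Dv|$. Since $v$ vanishes outside $(0,L)$, we obtain
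\begin{equation}\label{eq:share}
P(E)\ge\int\sqrt{1-g(v(t))^2}\,P(E_t)\de t+2G(V)\,,\qquad V:=\|v\|_\infty\,.
\end{equation}

\step{II}{The choice of the weight.}
Set $r(s):=(s/\omega_N)^{1/N}$ and $R:=N/h(\Omega)$. The isoperimetric inequality gives $\omega_NR^N\le|\Omega|$. We define
\[
\varrho:=\min\{R,r(V)\}\,,\qquad g(s):=\sqrt{\big(1-r(s)^2/\varrho^2\big)^+}\,,
\]
so that
\[
2G(V)=2\int_{B_\varrho}\sqrt{1-|x|^2/\varrho^2}\de x=\omega_{N+1}\varrho^N.
\]
Where $r(v)\ge\varrho$, the integrand in~\eqref{eq:share} is $P(E_t)\ge h(\Omega)v$. Where $0<r(v)<\varrho$, by the isoperimetric inequality it is
\[
\frac{r(v)}\varrho\,P(E_t)\ge\frac{r(v)}\varrho\,\frac{Nv}{r(v)}\ge h(\Omega)v\,.
\]
Therefore $P(E)\ge h(\Omega)|E|+\omega_{N+1}\varrho^N$. To conclude, divide by $|E|\le LV$ and notice that
\[
\frac{\varrho^N}V=\min\left\{\frac{R^N}V,\frac1{\omega_N}\right\}\ge\frac{R^N}{|\Omega|}\,.\qedhere
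\]
\end{proof}

We now show that $c_*$ is optimal. The pairs $(h(\Omega),|\Omega|)$ allowed by the isoperimetric inequality are those of the form $(N/R,|B_S|)$ with $0<R\le S$.

\begin{thm}\label{thm:optimal}
If $\Omega\subseteq\R^N$ is a ball, then
\[
\lim_{L\to\infty}L\big(h(\Omega_L)-h(\Omega)\big)=c_*(\Omega)=\frac{\omega_{N+1}}{\omega_N}\,.
\]
Moreover, if $N\ge2$ and $0<R\le S$, then
\[
\inf L\big(h(\Omega_L)-h(\Omega)\big)=\frac{\omega_{N+1}R^N}{|B_S|}\,,
\]
where the infimum is over all $L\ge1$ and all bounded open sets $\Omega\subseteq\R^N$ with $h(\Omega)=N/R$ and $|\Omega|=|B_S|$.
\end{thm}

The idea is to perforate $B_S\setminus B_R$ so that all the intermediate balls become almost Cheeger sets. The holes act as a potential, like the ``strange term'' of Cioranescu and Murat~\cite{CM97}.

\begin{proof}
By Theorem~\ref{thm:estimate}, only the upper bounds need a proof. Set $H:=N/R$, $c:=\omega_{N+1}R^N/|B_S|$ and $A:=\{R<|x|<S\}$. Let $g(x):=H-(N-1)/|x|$ in $A$ and $g:=0$ elsewhere, so that $0<g\le H$ in $A$. The field $z_0(x):=x/\max\{R,|x|\}$ satisfies $\dive z_0=H-g$ in $B_S$, whence
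\begin{equation}\label{eq:balls}
P(B_r)+\int_{B_r}g-H|B_r|=0\qquad\text{for }R\le r\le S\,.
\end{equation}

\step{I}{A body of revolution.}
For $L$ large, let $K:=\{(x,t):0<t<L,\ |x|<r(t)\}$. Here $r(t)=r(L-t)$, and $r(t)=\sqrt{R^2-(R-t)^2}$ on $[0,R]$, while $r$ grows affinely from $R$ to $S$ on $[R,R+\sqrt L]$ and equals $S$ on $[R+\sqrt L,L/2]$.

The two caps contribute $(N+1)\omega_{N+1}R^N-H\omega_{N+1}R^{N+1}=\omega_{N+1}R^N$ to $P(K)+\int_Kg-H|K|$. By~\eqref{eq:balls}, the rest contributes
\[
\int_R^{L-R}P(B_{r(t)})\Big(\sqrt{1+r'(t)^2}-1\Big)\de t=O(L^{-1/2})\,.
\]
Since $|K|=L|B_S|(1+o(1))$, we get
\begin{equation}\label{eq:Q}
Q(L):=\frac{P(K)+\int_Kg}{|K|}=H+\frac{c+o(1)}L\qquad\text{as }L\to\infty\,.
\end{equation}
If $S=R$, then $g=0$, and this proves the assertions on balls. From now on $S>R$ and $N\ge2$.

\step{II}{The perforated sets and their Cheeger constant.}
Given a large integer $k$, Vitali's theorem provides finitely many balls $D_i=B_{\eps_i}(x_i)$, with $\eps_i\le1/k$ and with disjoint closures contained in $A$, which cover $A$ up to a set of measure $1/k$. Define $\rho_i$ by $\rho_i^{N-1}=g(x_i)\eps_i^N/N$, that is,
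\begin{equation}\label{eq:holes}
P(B_{\rho_i})=g(x_i)|D_i|\,.
\end{equation}
Then $\sigma_k:=\max_i\rho_i/\eps_i\to0$. We set $\Omega^k:=B_S\setminus\bigcup_i\overline{B_{\rho_i}(x_i)}$. As $B_R\subseteq\Omega^k$, we have $h(\Omega^k)\le H$. We claim that $h(\Omega^k)\to H$.

Fix $\eta\in(0,1)$. We define a field $z$ on $\Omega^k$, equal to $z_0$ outside the balls $D_i$. In $D_i\cap\Omega^k$ we write $x=x_i+se$, with $|e|=1$ and $\rho_i<s<\eps_i$, and we set
\begin{gather*}
\chi(s):=\frac{1-(\rho_i/s)^\eta}{1-(\rho_i/\eps_i)^\eta}\,,\qquad z_0^\top:=z_0-(z_0\cdot e)e\,,\\
z:=\chi z_0+\frac{s\chi'}{N-1}\,z_0^\top+\frac{g(x_i)}N\Big(s-\frac{\eps_i^N}{s^{N-1}}\Big)e\,.
\end{gather*}
The normal component of $z$ is continuous across $\partial D_i$, so $\dive z$ has no singular part in $\Omega^k$. The last term of $z$ has divergence $g(x_i)$ and length at most $(\rho_i/s)^{N-1}\le(\rho_i/s)^\eta$. Since $0\le s\chi'\le\eta(\rho_i/s)^\eta/(1-\sigma_k^\eta)$, we deduce that
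\[
|z|\le\frac{1+\eta}{1-\sigma_k^\eta}\,.
\]
Moreover, $\dive z_0^\top=-(N-1)(z_0\cdot e)/s+O(1)$, because $z_0$ is Lipschitz. Hence the terms $\pm\chi'z_0\cdot e$ cancel in $\dive z$, and in $D_i\cap\Omega^k$ we find
\[
\dive z=\chi\,(H-g)+O(s\chi')+g(x_i)=H+O\big((\rho_i/s)^\eta+1/k\big)\,,
\]
uniformly in $i$. Outside the balls $D_i$, the function $\dive z-H=-g$ is bounded, and it vanishes except on a set of measure at most $1/k$. Thus $\|\dive z-H\|_{L^N(\Omega^k)}\to0$. By the H\"older and Sobolev inequalities, every $\varphi\in C^\infty_c(\Omega^k)$ satisfies
\[
H\int|\varphi|=-\int z\cdot\nabla|\varphi|+\int(H-\dive z)|\varphi|\le\big(1+\eta+o(1)\big)\int|\nabla\varphi|\,,
\]
with $o(1)$ independent of $\varphi$. Since $\Omega^k$ is smooth and $\eta$ is arbitrary, the claim follows.

\step{III}{Conclusion.}
Fix $L$ large and let $E^k:=K\cap(\Omega^k)_L$, so that $|E^k|\to|K|$. The function $\tau(x):=|\{t:(x,t)\in K\}|$ is uniformly continuous in $A$. Hence, by~\eqref{eq:holes},
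\[
P(E^k)\le P(K)+\sum_i\int_{\partial B_{\rho_i}(x_i)}\tau\de\Hh^{N-1}\longrightarrow P(K)+\int_Ag\tau=P(K)+\int_Kg\,.
\]
Together with Step~II, this gives
\[
\limsup_{k\to\infty}L\big(h((\Omega^k)_L)-h(\Omega^k)\big)\le L\big(Q(L)-H\big)\,,
\]
and the right-hand side tends to $c$ as $L\to\infty$, by~\eqref{eq:Q}.

It remains to meet the constraints exactly. We rescale both $\Omega^k$ and $L$ by the factor $h(\Omega^k)/H\le1$. The quantity $L(h(\Omega_L)-h(\Omega))$ is unchanged, the Cheeger constant becomes $H$, and the measure stays below $|B_S|$. We then restore the measure by adding finitely many far away and mutually distant balls of radius at most $R$. This does not change $h(\Omega)$ and does not increase $h(\Omega_L)$.
\end{proof}

The last estimate of this section is only of order $L^{-2}$, but it does not involve the measure of the cross-section. For $r\ge1$ and $k,L>0$, let
\[
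\mu_r(k,L):=\inf_f\frac{\big\|\sqrt{k^2f^2+(f')^2}\big\|_{L^r(0,L)}}{\|f\|_{L^r(0,L)}}\,,
\]
where $f\ge0$ ranges over the nonzero Lipschitz functions with $f(0)=f(L)=0$. The next lemma refines~\cite[Lemma~2.4]{BBP23}. Second-order expansions on thin cylinders for $p>2$ also appear in~\cite{Che26}.

\begin{lem}\label{lem:second}
Let $1\le q\le2\le p<\infty$, and let $\Omega$ be open and of finite measure. Then
\[
\lambda_q^{1/q}(\Omega_L)\ge\mu_q\big(\lambda_q^{1/q}(\Omega),L\big)\,,\qquad
\lambda_p^{1/p}(\Omega_L)\le\mu_p\big(\lambda_p^{1/p}(\Omega),L\big)\,.
\]
Moreover, for fixed $k$ and as $L\to\infty$,
\[
\mu_q(k,L)\ge k+\frac{2\pi^2+o(1)}{q^2kL^2}\,,\qquad
\mu_p(k,L)\le k+\frac{2\pi^2+o(1)}{p^2kL^2}\,.
\]
\end{lem}

\begin{proof}
By Minkowski's inequality in $L^{r/2}$ and its reverse form, $\|\sqrt{a^2+b^2}\|_r^2$ is at least $\|a\|_r^2+\|b\|_r^2$ if $r\le2$, and at most this sum if $r\ge2$. We apply this on each section, with $a=|\nabla_x\varphi|$ and $b=|\partial_t\varphi|$. For the first bound, take any $\varphi\in C^\infty_c(\Omega_L)$ and set $f(t):=\|\varphi(\cdot,t)\|_q$, so that $|f'|\le\|b\|_q$ and $\lambda_q^{1/q}(\Omega)f\le\|a\|_q$. For the second, take $\varphi(x,t)=u(x)f(t)$, where $u$ is a first eigenfunction of $\Omega$.

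Since $\mu_r(k,L)=k\mu_r(1,kL)$, in the expansions we may assume $k=1$. The function $X\mapsto(1+X^2)^{q/2}$ is smooth, even and strictly convex, with second derivative $q$ at the origin. Expanding its Legendre transform, for $|\sigma|$ small we get
\[
(1+X^2)^{q/2}\ge1+\sigma X-\frac{\sigma^2}{2q}-C\sigma^4\qquad\text{for all }X\in\R\,.
\]
Fix $\alpha\in(0,\pi)$, and choose $X=f'/f$ and $\sigma(t)=-\frac{2\alpha}L\tan\big(\alpha(\frac tL-\frac12)\big)$. Multiplying by $f^q$ and integrating by parts,
\[
\int_0^L\big(f^2+(f')^2\big)^{q/2}\ge\int_0^L\Big(1-\frac{\sigma'}q-\frac{\sigma^2}{2q}-C\sigma^4\Big)f^q
\ge\Big(1+\frac{2\alpha^2}{qL^2}-\frac{C_\alpha}{L^4}\Big)\int_0^Lf^q\,.
\]
The expansion of $\mu_q$ follows by letting $L\to\infty$ and then $\alpha\to\pi$.

Finally, for $\eta>0$ small let $\psi(s):=(\sin^{2/p}(\pi s)-\eta)^+$. Testing with $f(t)=\psi(t/L)$ gives
\[
\mu_p(1,L)^p\le1+\frac p{2L^2}\,\frac{\int_0^1\psi^{p-2}(\psi')^2}{\int_0^1\psi^p}+o(L^{-2})\,,
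\]
and the quotient of the two integrals tends to $4\pi^2/p^2$ as $\eta\to0$.
\end{proof}

\section{Applications}\label{sec:appl}

We begin with the minimization of $F_p$ among open sets. The statement below covers both usual definitions of the Cheeger constant, namely $h$ and $\lambda_1$.

\begin{thm}\label{thm:nonex}
Let $N\ge2$ and $1<p<\infty$. For every open set $\Omega\subseteq\R^N$ of finite measure there is a smooth bounded open set $\Omega'\subseteq\R^N$ such that
\[
h(\Omega')\ge\lambda_1(\Omega)\ge h(\Omega)\qquad\text{and}\qquad\lambda_p(\Omega')<\lambda_p(\Omega)\,.
\]
Hence neither $F_p$ nor $F_{p,1}$ has a minimizer among bounded open sets, or among open sets of finite measure.
\end{thm}

We first describe the comb. The mechanism is that of the ``Pinocchio'' example of Leonardi and Pratelli~\cite{LP16}: a channel foliated by circular arcs of curvature $h$ can be prolonged without lowering the Cheeger constant. Given $\delta\in(0,1)$ and $a\in\R$, we set
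\[
\ell:=\delta^{-1/2},\qquad W_a:=\{x\in\R^N:\ x_1\in a+2\ell\Z,\ x_N\ge-2\}\,.
\]

\begin{lem}\label{lem:comb}
Let $N\ge2$, let $D\subseteq\R^N$ be open with $\lambda_1(D)\ge\delta$, and let
\[
D^a:=\big(D\cup\{x_N>-1\}\big)\setminus W_a\,.
\]
Then $\lambda_1(D^a)\ge\delta$.
\end{lem}

\begin{proof}
Let $\xi=\xi(x_1)\in[-\ell,\ell)$ be congruent to $x_1-a-\ell$ modulo $2\ell$. Define
\[
\gamma(x_1):=-2+\frac{\sqrt{1-\delta^2\xi^2}-\sqrt{1-\delta}}\delta\,,\qquad
z:=\delta\xi\,e_1+\sqrt{1-\delta^2\xi^2}\,e_N\,,
\]
and $U:=\{x_N>\gamma(x_1)\}$. The function $\gamma$ is Lipschitz, and $-2\le\gamma\le-1$. On $\overline U\setminus W_a$ the field $z$ is smooth, with $|z|=1$ and $\dive z=\delta$. On $\partial U\setminus W_a$ it is the inner normal to $U$.

Let $\varphi\in C^\infty_c(D^a)$. Since $\varphi$ vanishes near $W_a$, the divergence theorem applied to $|\varphi|z$ gives
\[
\delta\int_U|\varphi|+\int_{\partial U}|\varphi|\de\Hh^{N-1}\le\int_U|\nabla\varphi|\,.
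\]
On the other hand, $\varphi\chi_{\R^N\setminus U}$ is a $BV$ function whose support is a compact subset of $D^a\cap\{x_N\le-1\}\subseteq D$. Mollifying it and using $\lambda_1(D)\ge\delta$, we get
\[
\delta\int_{\R^N\setminus U}|\varphi|\le\int_{\R^N\setminus U}|\nabla\varphi|+\int_{\partial U}|\varphi|\de\Hh^{N-1}.
\]
The sum of the two inequalities is the claim.
\end{proof}

The teeth of the comb are at distance $2\ell\gg1$ from each other, so on average they cost little $p$-energy. We need a position and a scale at which opening the half-space $\{x_N>-1\}$ saves a definite amount of it.

\begin{proof}[Proof of Theorem~\ref{thm:nonex}]
By scaling we assume $\lambda_1(\Omega)=1$. Let $\lambda:=\lambda_p(\Omega)$. Since $|\Omega|<\infty$, there is a first eigenfunction $u\in W^{1,p}_0(\Omega)$, $u\ge0$. The positive constants $c$ and $C$ below depend only on $N$ and $p$.

\step{I}{The position of the comb.}
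Let $M(s):=\int_{\{x_N>s\}}u^p$. Let $\zeta=\zeta(x_N)$ vanish for $x_N\le s$, equal $1$ for $x_N\ge s+1$, and be affine in between. Testing the equation of $u$ with $\zeta^pu$ and using Young's inequality gives
\begin{equation}\label{eq:cacc}
\int\zeta^p|\nabla u|^p\le C(1+\lambda)M(s)\,.
\end{equation}
The Faber--Krahn inequality applied to $\zeta u$ then yields
\[
M(s+1)\le C(1+\lambda)\,\big|\Omega\cap\{x_N>s\}\big|^{p/N}M(s)\,.
\]
The measure on the right tends to zero as $s\to+\infty$, so $M$ decays faster than any exponential.

Let $\delta\in(0,1)$ be so small that $\Lambda:=\lambda\delta^p\le1$. The continuous function $e^{s/\delta}M(s)$ tends to zero at $\pm\infty$, hence it has a positive maximum at some $s_0$. Set $D:=\delta^{-1}(\Omega-s_0e_N)$, so that $\lambda_1(D)=\delta$ and $\lambda_p(D)=\Lambda$. A suitable multiple $w$ of $x\mapsto u(\delta x+s_0e_N)$ is a nonnegative first eigenfunction of $D$ with
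\begin{equation}\label{eq:decay}
\int_{\{x_N>0\}}w^p=1\,,\qquad\int_{\{x_N>s\}}w^p\le e^{-s}\quad\text{for all }s\in\R\,.
\end{equation}
By the analogue of~\eqref{eq:cacc} for $w$, with $s=-4$, we also have
\begin{equation}\label{eq:energy}
\int_{\{x_N>-3\}}\big(|\nabla w|^p+w^p\big)\le C\,.
\end{equation}

\step{II}{The gain from opening a half-space.}
For $T\ge2$ to be chosen, let $\Sigma:=\{-1<x_N<2T+3\}$. Let $\widetilde w$ minimize $\int_\Sigma|\nabla\cdot|^p$ in $w+W^{1,p}_0(\Sigma)$. It exists by the Poincar\'e inequality in a slab, it equals $w$ outside $\Sigma$, and it is nonnegative and $p$-harmonic in $\Sigma$.

By Harnack's inequality~\cite[Chapter~6]{HKM}, a nonnegative $p$-harmonic function in a ball satisfies $\sup\le C\inf$ in the concentric ball of half the radius. A point with $0<x_N<T+1$ has distance $x_N+1$ from $\partial\Sigma$. Hence, if $0<x_N<1$, the points $x$ and $x+Te_N$ are joined by a Harnack chain of at most $C\log T$ balls. This gives $\beta=\beta(N,p)>0$ such that
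\[
\widetilde w(x+Te_N)\ge T^{-\beta}\,\widetilde w(x)\qquad\text{whenever }0<x_N<1\,.
\]
Let $d:=\|\widetilde w-w\|_p$. By~\eqref{eq:decay}, the $L^p$ norm of $w$ is at least $(1-1/e)^{1/p}\ge1/2$ on $\{0<x_N<1\}$, and at most $e^{-T/p}$ on $\{x_N>T\}$. Therefore
\[
e^{-T/p}+d\ge T^{-\beta}\Big(\frac12-d\Big)\,.
\]
We fix $T=T(N,p)$ such that $e^{-T/p}\le T^{-\beta}/4$. Then $d\ge T^{-\beta}/8$ and, by the Poincar\'e inequality, $\|\nabla\widetilde w-\nabla w\|_p\ge c$.

By minimality and~\eqref{eq:energy}, both gradients have norm at most $C$ in $L^p(\Sigma)$. Minimality and the uniform convexity of $L^p$ now give
\[
\int_\Sigma|\nabla\widetilde w|^p\le\int_\Sigma\Big|\frac{\nabla\widetilde w+\nabla w}2\Big|^p\le\frac12\int_\Sigma|\nabla\widetilde w|^p+\frac12\int_\Sigma|\nabla w|^p-c\,.
\]
We conclude that
\begin{equation}\label{eq:gain}
\int|\nabla\widetilde w|^p\le\int|\nabla w|^p-c\,,\qquad\int_{\{x_N>-3\}}\big(|\nabla\widetilde w|^p+\widetilde w^p\big)\le C\,,
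\end{equation}
where the second bound follows from~\eqref{eq:energy} and the Poincar\'e inequality for $\widetilde w-w$.

\step{III}{The cost of the teeth.}
Define
\[
f_a:=\widetilde w\,\min\big\{1,(2\dist(\cdot,W_a)-1)^+\big\}\,.
\]
Since $\widetilde w\in W^{1,p}_0(D\cup\Sigma)$ and the cut-off vanishes near $W_a$, we have $f_a\in W^{1,p}_0(D^a)$. Moreover, $f_a=\widetilde w$ outside the set $Z_a:=\{\dist(\cdot,W_a)<1\}\subseteq\{x_N>-3\}$. Thus
\[
\int|\nabla f_a|^p\le\int|\nabla\widetilde w|^p+C\int_{Z_a}\big(|\nabla\widetilde w|^p+\widetilde w^p\big)\,.
\]
Each point belongs to $Z_a$ only for $a$ in a subset of $(0,2\ell)$ of length at most $2$. Averaging in $a$ and using~\eqref{eq:gain}, we find $a$ such that the last term is at most $C/\ell=C\sqrt\delta$.

As $f_a=w$ on $\{x_N\le-3\}$, we also have $\int f_a^p\ge\int w^p-e^3$ by~\eqref{eq:decay}. Recalling that $\int|\nabla w|^p=\Lambda\int w^p$, we arrive at
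\[
\int|\nabla f_a|^p-\Lambda\int f_a^p\le-c+C\sqrt\delta+e^3\lambda\delta^p\,.
\]
The right-hand side is negative for $\delta$ small, and then $\lambda_p(D^a)<\Lambda$.

Choose $\varphi\in C^\infty_c(D^a)$ with Rayleigh quotient less than $\Lambda$, and a smooth open set $D'\Subset D^a$ containing its support. Then $\lambda_p(D')<\Lambda$, while $h(D')=\lambda_1(D')\ge\lambda_1(D^a)\ge\delta$ by Lemma~\ref{lem:comb}. The set $\Omega':=\delta D'$ has the required properties.
\end{proof}

For $N=1$, intervals are minimizers~\cite[Proposition~2.1]{BBP23}. For $p=\infty$, where $\lambda_p^{1/p}$ is read as the inverse of the inradius, balls are minimizers by the monotonicity of $h$. The answer is therefore complete.

\begin{cor}
Let $1<p\le\infty$. The functional $F_p$ has a minimizer among the bounded open subsets of $\R^N$ if and only if $N=1$ or $p=\infty$. The same holds among open sets of finite measure.
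\end{cor}

We turn to the dependence on the dimension. Let $\widetilde m_N$ and $m_N$ be the infima of $F_{p,q}$ among open subsets of $\R^N$ of finite measure and among bounded convex open sets, respectively. For $q=1$ they are also the infima of $F_p$, as one sees by exhausting a set with smooth subsets.

In~\cite[Theorem~3.1(i)]{PS}, the inequality $\widetilde m_{N+1}<\widetilde m_N$ is deduced from the existence of a bounded minimizer of $F_p$. By Theorem~\ref{thm:nonex}, this hypothesis fails for $N\ge2$ and $p<\infty$. We replace it with the following lemma, whose proof starts from the localization argument of Lieb~\cite{Lie83}.

\begin{lem}\label{lem:gap}
For every $N\ge1$ and $1\le q<p<\infty$, one has $m_N\ge\widetilde m_N>q/p$.
\end{lem}

\begin{proof}
Let $\lambda_p(\Omega)=1$ and $R\ge1$. The constants $C$ depend only on $N$, $p$ and $q$. Take $\varphi\in C^\infty_c(\Omega)$ and $\zeta\in C^\infty_c(B_R)$ with unit $L^p$ norms, $\|\nabla\varphi\|_p\le1+1/R$ and $\|\nabla\zeta\|_p\le C/R$. In $L^p(\R^N\times\R^N)$, the function $\varphi(x)\zeta(x-y)$ has norm $1$, and its gradient in $x$ has norm at most $1+C/R$. Choosing $y$ suitably and normalizing, we obtain a Lipschitz function $u\ge0$, compactly supported in $\Omega\cap B_R(y)$, with
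\[
\|u\|_p=1\,,\qquad\|\nabla u\|_p\le1+C/R\,.
\]

Let $\E$ denote the mean with respect to the probability measure $u^p\de x$. Set $X:=-p\log u$ and $\kappa:=1/(2N)$. Since $\E e^X\le|B_R|$, Jensen's inequality gives $\E e^{\kappa X}\le C\sqrt R$. By the Sobolev inequality, $\E e^{-\kappa X}=\int u^{p(1+\kappa)}\le C$. Hence, for $0<\eps\le\kappa/2$,
\[
\E e^{\eps X}\le1+\eps\,\E X+C\eps^2\,\E e^{\kappa|X|}\le\exp\big(\eps\,\E X+C\eps^2\sqrt R\big)\,.
\]
Set $\theta:=1-q/p$ and $b:=(1-\theta\eps)p/q>1$. The inequalities of H\"older and Jensen yield
\begin{gather*}
\int|\nabla u^b|^q=b^q\int u^{(p-q)(1-\eps)}|\nabla u|^q\le b^q\|\nabla u\|_p^q\,\big(\E e^{\eps X}\big)^\theta,\\
\int u^{bq}=\E e^{\theta\eps X}\ge e^{\theta\eps\,\E X}.
\end{gather*}
Testing $\lambda_q(\Omega)$ with $u^b$ and choosing $\eps=R^{-3/4}$, with $R$ large, we get
\[
\lambda_q^{1/q}(\Omega)\le\frac pq\,\big(1-\theta R^{-3/4}\big)\Big(1+\frac CR\Big)e^{C/R}.
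\]
The right-hand side is independent of $\Omega$, and it is less than $p/q$ for $R$ large.
\end{proof}

\begin{thm}\label{thm:convex}
Let $1\le q\le2\le p<\infty$ with $q<p$. Then both $\{m_N\}$ and $\{\widetilde m_N\}$ are strictly decreasing, and $F_{p,q}$ has a minimizer among the bounded convex open subsets of $\R^N$ for every $N$.
\end{thm}

\begin{proof}
Let $m$ be either $m_N$ or $\widetilde m_N$, and let $m'$ be the corresponding infimum in dimension $N+1$. Take a minimizing sequence $\Omega^j$ with $\lambda_q(\Omega^j)=1$, so that $k_j:=\lambda_p^{1/p}(\Omega^j)\ge m$ tends to $m$. The cylinders $(\Omega^j)_L$ are admissible for $m'$, and $\mu_p(k_j,L)\le(k_j/m)\,\mu_p(m,L)$. Applying Lemma~\ref{lem:second} and letting $j\to\infty$, we obtain
\[
m'\le\frac{\mu_p(m,L)}{\mu_q(1,L)}\le m\left(1-\frac{2\pi^2}{L^2}\Big(\frac1{q^2}-\frac1{p^2m^2}\Big)+o(L^{-2})\right).
\]
By Lemma~\ref{lem:gap} we have $pm>q$, hence $m'<m$ on taking $L$ large.

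According to~\cite[Theorem~3.6]{BBP23}, if $1\le q<p\le\infty$ and $m_{N+1}<m_N$, then $F_{p,q}$ has a minimizer among bounded convex open subsets of $\R^{N+1}$. This gives existence for $N\ge2$. For $N=1$, the functional is constant on intervals.
\end{proof}

\begin{rem}\label{rem:open}
The restriction $q\le2\le p$ comes from Minkowski's inequality in Lemma~\ref{lem:second}, and we have not been able to remove it. Taking into account~\cite{DP26,PS}, the existence of convex minimizers of $F_{p,q}$ remains open for $N\ge3$ when $1<q<p<2$ or $2<q<p<\infty$. We also do not know whether $\{\widetilde m_N\}$ is strictly decreasing for $p<2$ or $q>2$, nor whether Theorem~\ref{thm:nonex} has a counterpart for $q>1$.
\end{rem}

\end{document}
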